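\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\pa{\partial}
\def\Lb{\underline{L}}
\def\E{\mathcal{E}}

\title[A sharp Buchdahl threshold]{A sharp Buchdahl threshold for
time-dependent spherical bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{83C05, 83C57, 35Q75, 35B44}
\keywords{Buchdahl inequality, gravitational collapse, critical threshold,
monotonicity formula, Einstein--Vlasov system}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study spherically symmetric spacetimes with general matter, without
assuming that they are static. We prove that Buchdahl's constant $8/9$ is the
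\emph{sharp} threshold for the time average of the compactness $2m/r$: a
finite accumulated excess over $8/9$ forces break-down in finite central time.
The average is needed, since there are time-periodic bodies without horizons
whose compactness exceeds $8/9$ in every period.
\end{abstract}

\maketitle

\section{Introduction}
We consider spherically symmetric solutions of the Einstein equations
$\mathrm{Ric}-\frac12(\mathrm{Scal})g=8\pi T$ in Bondi coordinates,
\begin{equation}\label{metric}
 g=-n^2f\,du^2-2n\,du\,dr+r^2g_{S^2},\qquad n=e^{\beta},\quad f=1-\frac{2m}{r}.
\end{equation}
Here $r$ is the area radius and $m(u,r)$ is the Hawking mass. The level sets of
$u$ are the outgoing light cones from the center, $u$ is the proper time at the
center, and $n(u,r)$ is a redshift factor. We write
\[x=\frac{2m}{r},\qquad y=\sqrt{1-x},\]
and call $x$ the \emph{compactness}.

No matter model is fixed. We only assume that, for some $\Omega\geq1$, the
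energy density $\rho$, radial pressure $p$ and tangential pressure $p_T$
measured by every radially moving observer satisfy
\begin{equation}\label{energy}
 0\leq p\leq\rho,\qquad p+2p_T\leq\Omega\rho.
\end{equation}
The main case is $\Omega=1$. It contains massive and massless Vlasov matter,
and perfect fluids whose pressure lies between zero and one third of the energy
density. The case $\Omega=3$ contains the massless scalar field, and perfect
fluids whose pressure lies between zero and the energy density.

We call \eqref{metric} a \emph{regular solution on $[0,U)$} if the following
hold.
\begin{itemize}
\item The functions $m,\beta$ are $C^2$ for $0\leq u<U$, $r>0$, with $2m<r$,
and \eqref{energy} is satisfied.
\item As $r\to0$, $m$ and $\beta$ tend to zero, and $p_T$ and the components
\eqref{ABW} of $T$ stay bounded, locally uniformly in $u$.
\end{itemize}
Thus $U=\infty$ means that the central observer lives forever and can always
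send light to infinity through a regular spacetime. In gravitational collapse
this fails at a finite time. Our aim is to find how compact a body can be if
$U=\infty$.

\subsection{Static bodies}
For static bodies the answer is classical. Buchdahl \cite{Bu} proved
$2m/r\leq8/9$ at the surface of a perfect fluid ball with non-increasing
density. His hypotheses have been relaxed in several steps.
\begin{itemize}
\item Bondi \cite{Bo} studied fluids without monotonicity, and Guven and
\'O Murchadha \cite{GO} allowed $p\geq p_T$.
\item Andr\'easson \cite{A2} assumed only $p\geq0$ and
$p+2p_T\leq\Omega\rho$, and obtained the sharp bound
\begin{equation}\label{xO}
 \frac{2m}{r}\leq x_\Omega:=1-\frac{1}{(1+2\Omega)^2},\qquad x_1=\frac89.
\end{equation}
The value $8/9$ is approached by static Einstein--Vlasov shells \cite{A1}.
\item Karageorgis and Stalker \cite{KS} gave a phase plane proof for
$\Omega=1$, and found the sharp constants under other pressure conditions.
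\end{itemize}
All of these arguments rest on the static equations, which are ordinary
differential equations in $r$.

\subsection{Buchdahl's limit and collapse}
The bound $8/9$ is often read as a criterion for collapse, see for instance
\cite{IC}. The static theorems do not imply this. They leave open whether a
body can stay beyond the limit by pulsating, or by any other internal motion.

The rigorous collapse criteria are of a different kind. Christodoulou \cite{Ch}
gave a condition for the formation of trapped surfaces in the scalar field
model. Black holes or trapped surfaces are known to form from special classes
of data for Vlasov matter \cite{Re,AKR,AR} and for fluids \cite{BL}; see the
survey \cite{A3}. The argument of \cite{AKR} also covers more general matter,
for suitably prepared ingoing data. Results on the hoop conjecture, such as
\cite{Kh}, detect trapped surfaces which are already present in the data.
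Virial identities for time-dependent solutions were derived in \cite{CCSS}, and
used there to obtain inequalities for steady states. We know of no earlier
result which recovers the constant $8/9$ without staticity.

This leads to two questions. Must a body which stays beyond Buchdahl's limit
collapse? Is it enough to exceed the limit at one instant? We show that the
answer to the first question is yes, in the sense that $U<\infty$, and that
the answer to the second is no.

\subsection{The accumulated excess}
Define the one-form
\begin{equation}\label{tau}
 d\tau=n\,du+\frac{dr}{f},\qquad\text{so that}\qquad
 g=-f\,d\tau^2+\frac{dr^2}{f}+r^2g_{S^2}.
\end{equation}
It need not be closed, but it defines a time $\tau$ along each causal curve. In
a vacuum region $\tau$ is Schwarzschild time.

An \emph{admissible tube} is a causal $C^1$ curve $r=R(u)>0$, $0\leq u<U$, of
one of the following two types. To each type we attach a length $\ell$.
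\begin{itemize}
\item The radius is constant, $R(u)\equiv R$. We set $\ell=R$.
\item The enclosed mass is constant, $m(u,R(u))\equiv M>0$, as on the moving
surface of a body in vacuum. We set $\ell=2M/x_\Omega$.
\end{itemize}
Causality means $R'\geq-nf/2$, so $d\tau/du\geq n/2$. We set $\tau=0$ at
$u=0$, and define the \emph{accumulated excess} along the tube by
\[\E(u)=\int_0^{\tau(u)}\Big(\frac{2m}{r}-x_\Omega\Big)d\tau.\]
The initial cone will enter only through $R(0)$ and
$y_0:=\inf_{0<r\leq R(0)}y(0,r)>0$.

\subsection{Main results}
\begin{theorem}[Sharp threshold]\label{thm:main}
Consider a regular solution on $[0,U)$ and an admissible tube. Set
\[\E_*=12000\,\Omega^2\ell+\frac{2R(0)^2}{y_0\,\ell}.\]
\begin{itemize}
\item If $\E(u_0)>\E_*$ for some $u_0<U$, then the solution \textbf{breaks down
in finite time}, with $U\leq u_0+\ell/4$.
\item If the solution is \textbf{global}, $U=\infty$, then $\E\leq\E_*$ at all
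times. In particular,
\begin{equation}\label{avg}
 \limsup_{T\to\infty}\frac1T\int_0^T\frac{2m}{r}\,d\tau\leq x_\Omega.
\end{equation}
\end{itemize}
For every $\Omega\geq1$, the constant $x_\Omega$ in \eqref{avg} cannot be
lowered.
\end{theorem}

For confined matter the threshold becomes a condition on the data alone. A
\emph{solution in a cavity} of radius $R$ is a regular solution which is only
required to exist for $r\leq R$, and has no energy flux through the wall. Its
mass $M=m(u,R)$ is then constant.

\begin{theorem}[Critical mass in a cavity]\label{thm:cavity}
Let $R>0$ and $0<2M<R$.
\begin{itemize}
\item If the mass is \textbf{supercritical}, $2M/R>x_\Omega$, then every
solution of mass $M$ in the cavity breaks down in finite time, with
\[U\leq\Big(1+\frac{2}{y_0}\Big)\frac{R}{2M/R-x_\Omega}.\]
\item If the mass is \textbf{subcritical}, $2M/R<x_\Omega$, then the cavity
contains a static, hence global, solution of mass $M$.
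\end{itemize}
For $\Omega=1$ the critical mass is $4R/9$.
\end{theorem}

The third result shows that the average in \eqref{avg} cannot be removed.

\begin{theorem}[Failure of the pointwise bound]\label{thm:pulse}
Let $\Omega=1$. There is a time-periodic regular solution with $U=\infty$ and
$p_T\geq0$, which is vacuum for large $r$, and for which $\max 2m/r>8/9$.
\end{theorem}

For general matter, a break-down may be a horizon, a singular center, or a
singularity of the matter such as a shock. For collisionless matter, the work
of Dafermos \cite{D} and Dafermos--Rendall \cite{DR} leaves only the first two.

\begin{corollary}\label{cor:vlasov}
Consider the maximal development of smooth, spherically symmetric,
asymptotically flat data on $\mathbb R^3$ for the massive Einstein--Vlasov
system, with compactly supported distribution function and no anti-trapped
spheres. Then at least one of the following holds.
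\begin{enumerate}
\item A black hole forms: future null infinity $\mathcal I^+$ is complete, and
its past is not the whole spacetime.
\item The center has finite future proper length.
\item The future of the initial center point is a regular solution with
$U=\infty$, and on every admissible tube the time-averaged compactness is at
most $8/9$.
\end{enumerate}
\end{corollary}

\begin{remark}
Nothing is assumed about the direction of motion of the matter or about its
distribution inside the tube. The number $12000$ is far from optimal, whereas
$x_\Omega$ is exact. By \cite{A1}, the value $8/9$ cannot be lowered in
Corollary \ref{cor:vlasov} either, if one admits the finitely differentiable
static solutions constructed there.
\end{remark}

Section \ref{sec:mono} contains a monotonicity formula, which converts the
accumulated excess into redshift. In Section \ref{sec:threshold} we show that
large redshift obeys a Riccati type inequality, and deduce the break-down
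statements. The static and pulsating examples are built in Section
\ref{sec:examples}. Section \ref{sec:discussion} lists what remains open.

\section{Field equations and a monotonicity formula}\label{sec:mono}

\subsection{The equations}
The vectors $L=\pa_r$ and $\Lb=n^{-1}\pa_u-\frac f2\pa_r$ are null, with
$g(L,\Lb)=-1$. Put
\begin{equation}\label{ABW}
 A=T(L,L),\qquad B=T(\Lb,\Lb),\qquad W=T(L,\Lb).
\end{equation}
The radial observers are $(sL+2\Lb)/(2\sqrt s)$ with $s>0$. They measure
\[\rho_s=\frac{sA}{4}+W+\frac Bs,\qquad p_s=\rho_s-2W.\]
Every radial vector which is not null is a multiple of such an observer or of
its radial unit normal. Hence \eqref{energy} gives
\begin{equation}\label{psd}
 T(X,X)\geq0\ \text{ for all radial }X,\qquad A,B,W\geq0,\qquad
 2p_T\leq\Omega\rho_s\ \text{ for all }s>0.
\end{equation}

From now on $\rho$ and $p$ refer to the observer $s=f$, who stays at constant
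$r$. The energy flux for this observer is $j=B/f-fA/4$. We have
\[\rho-j=W+\tfrac12fA,\qquad p-j=\tfrac12fA-W,\qquad
 \rho p-j^2=AB-W^2\geq0.\]

The radial components of the Einstein equations are
\begin{equation}\label{constraints}
\begin{aligned}
 \beta_r&=4\pi rA=4\pi r(\rho+p-2j)/f,\\
 m_r&=4\pi r^2\big(W+\tfrac12fA\big)=4\pi r^2(\rho-j),\\
 m_u&=-4\pi r^2n\big(B-\tfrac14f^2A\big)=-4\pi r^2nfj.
\end{aligned}
\end{equation}
The angular component is $\Box r/r-\mathcal K=8\pi p_T$, where $\Box$ and
$\mathcal K$ are the wave operator and the Gauss curvature of the $(u,r)$ part
of the metric. Here $n\Box r=(nf)_r$ and $n\mathcal K=\beta_{ur}-(n\kappa)_r$,
with $\kappa=f\beta_r+f_r/2$. Using \eqref{constraints}, we get
\begin{equation}\label{angular}
\begin{aligned}
 \pa_u\beta_r-\pa_r(n\kappa)&=n\Big(\frac{2m}{r^3}-8\pi W-8\pi p_T\Big),\\
 \kappa&=\frac m{r^2}+4\pi r\big(\tfrac12fA-W\big).
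\end{aligned}
\end{equation}
These are the standard equations \cite[(3)--(6)]{DR}, written in the
coordinates \eqref{metric}.

By \eqref{psd} and \eqref{constraints}, $m$ and $\beta$ are non-negative and
non-decreasing in $r$. So $0<f\leq1$ and $n\geq1$. Moreover,
\begin{equation}\label{mr}
 m_r\geq\tfrac12rf\beta_r=2\pi r^2fA,\qquad m_r\geq4\pi r^2W.
\end{equation}

\subsection{The monotonicity formula}
Introduce the function
\[H(r,m)=ry(1-y)=\sqrt{r(r-2m)}-(r-2m).\]
Its partial derivatives with respect to $r$ and $m$ satisfy
\begin{equation}\label{H}
 \pa_1H=\frac{(1-y)^2}{2y},\qquad \pa_2H=2-\frac1y,\qquad
 \pa_2H+\frac{H}{rf}=1.
\end{equation}
With $k=1+2\Omega$, set
\[D=m-(1+\Omega)H=\frac r2(1-y)(1-ky).\]
For $m>0$, $D$ has the sign of $x-x_\Omega$. We define the one-form
\begin{equation}\label{Theta}
 \Theta=(D+4\pi r^3p)\,d\tau-\frac{4\pi r^3j}{f}\,dr=a\,dr+b\,du.
\end{equation}
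By \eqref{tau} and \eqref{constraints}, its coefficients are
\[a=r^2\beta_r+\frac{r^2}{2}\pa_r\log f-(1+\Omega)\frac Hf,\qquad
 b=n(D+4\pi r^3p).\]

\begin{proposition}[Monotonicity formula]\label{prop:mono}
Every regular solution satisfies
\begin{equation}\label{mono}
 \pa_ua-\pa_rb=n\bigg[4\pi r^2(\Omega\rho-p-2p_T)
 +(1+\Omega)\frac{1-y}{y}\Big(\frac{1-y}{2}+4\pi r^2p\Big)\bigg]\geq0.
\end{equation}
\end{proposition}
\begin{proof}
Multiply \eqref{angular} by $r^2$. Since $r^2\kappa=m+4\pi r^3(p-j)$, we get
\[\pa_u(r^2\beta_r)-\pa_r\big(n(m+4\pi r^3(p-j))\big)
 =-4\pi r^2n(\rho+p-2j+2p_T).\]
Next, $\pa_u\log f=8\pi rnj$, and therefore
\[\pa_u\Big(\frac{r^2}2\pa_r\log f\Big)-\pa_r(4\pi r^3nj)=-8\pi r^2nj.\]
The sum of these two equations is the virial identity
\begin{equation}\label{virial}
 \pa_u\Big(r^2\beta_r+\frac{r^2}2\pa_r\log f\Big)
 -\pa_r\big(n(m+4\pi r^3p)\big)=-4\pi r^2n(\rho+p+2p_T).
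\end{equation}
On the other hand, \eqref{constraints} gives
\begin{align*}
 \pa_r(nH)&=n\Big[\pa_1H+4\pi r^2(\rho-j)\pa_2H
   +4\pi r(\rho+p-2j)\frac Hf\Big],\\
 \pa_u\Big(\frac Hf\Big)&=-4\pi r^2nj\Big(\pa_2H+\frac{2H}{rf}\Big).
\end{align*}
The terms with $j$ cancel in the difference. By \eqref{H},
\[\pa_r(nH)-\pa_u\Big(\frac Hf\Big)
 =n\Big[4\pi r^2\rho+\frac{(1-y)^2}{2y}+4\pi r^2p\,\frac{1-y}{y}\Big].\]
Adding $1+\Omega$ times this equation to \eqref{virial} yields \eqref{mono}.
\end{proof}

\begin{remark}
For a static solution, \eqref{mono} gives $b\leq0$. This contains the bound
\eqref{xO} of \cite{A2}, and for $\Omega=1$ it is the inequality
$4-6m/r+8\pi r^2p\leq4y$ of \cite{KS}. The combination $D+4\pi r^3p$ is
thus known from the static theory. Identity \eqref{virial} is a time-dependent
form of Tolman's mass formula; compare \cite{CCSS}. The new point is that the
two fit into a one-form whose exterior derivative has a sign on every
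time-dependent solution.
\end{remark}

\subsection{Excess produces redshift}
The next estimate uses the solution only inside the tube.

\begin{proposition}\label{prop:redshift}
Along every admissible tube,
\begin{equation}\label{redshift}
 \ell\,\E(u)\leq\int_0^{R(u)}r^2\beta_r(u,r)\,dr+\frac{2R(0)^2}{y_0}.
\end{equation}
\end{proposition}
\begin{proof}
Let $V(u)=\int_0^{R(u)}a\,dr$. Near the center $a$ is bounded and $b\to0$.
Integrating \eqref{mono} over the inside of the tube, we find
\begin{equation}\label{stokes}
 V(u)-V(0)\geq\int_{\text{tube}}\Theta.
\end{equation}

First, we bound the right hand side. We claim that $p\,d\tau-j\,dr/f\geq0$
along the tube. This is clear if $r$ is constant. If $m$ is constant, use
$dm=4\pi r^2(\rho\,dr-jf\,d\tau)$. Where $\rho>0$, the expression equals
$(p-j^2/\rho)\,d\tau\geq0$. Where $\rho=0$, we have $p=j=0$. Hence
$\Theta\geq D\,d\tau$ along the tube.

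We also claim that
\begin{equation}\label{tangent}
 D\geq\frac{k\Omega}{2}\,\ell\,(x-x_\Omega).
\end{equation}
For constant radius, this follows from the identity
\[(1-y)(1-ky)=k\Omega(x-x_\Omega)+\frac{k+1}{2k}(1-ky)^2.\]
For constant mass, $D=M\big(\frac{k+1}{1+y}-k\big)$ is a convex function of
$x$. It also equals $\frac Mx(1-y)(1-ky)$, so it vanishes at $x_\Omega$ with
slope $k\Omega M/x_\Omega=k\Omega\ell/2$. This proves \eqref{tangent}.

Next, we bound $V$. Integration by parts gives
\[V=\int_0^Rr^2\beta_r\,dr+R^2\log y(u,R)
 +\int_0^Rr\Big[2\log\frac1y-(1+\Omega)\Big(\frac1y-1\Big)\Big]dr.\]
Since $\log(1/y)\leq1/y-1$ and $1+\Omega\geq2$, the last two terms are
non-positive. At $u=0$ they are bounded below by
$-\frac{3+\Omega}{2}R(0)^2/y_0$. Thus \eqref{stokes} yields
\[\frac{k\Omega}{2}\,\ell\,\E(u)\leq\int_0^{R(u)}r^2\beta_r\,dr
 +\frac{3+\Omega}{2}\,\frac{R(0)^2}{y_0}.\]
As $k\Omega\geq3$ and $3+\Omega\leq2k\Omega$, we obtain \eqref{redshift}.
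\end{proof}

\section{Critical threshold}\label{sec:threshold}

\subsection{Break-down in a cavity}
We start with the supercritical part of Theorem \ref{thm:cavity}. Put
$\epsilon=2M/R-x_\Omega>0$, and use the wall as the tube, with $\ell=R$. Then
$\E=\epsilon\tau$, and \eqref{redshift} gives
\[\beta(u,R)\geq\frac{\epsilon\tau}{R}-\frac2{y_0}.\]
On the wall $du=e^{-\beta}d\tau$, and $\beta\geq0$. Therefore
\[U\leq\int_0^\infty\min\big\{1,e^{2/y_0-\epsilon\tau/R}\big\}\,d\tau
 =\Big(1+\frac2{y_0}\Big)\frac R\epsilon.\]

\subsection{Large redshift leads to blow-up}
Without a wall, the outer layers may escape once the excess has been
accumulated. We show that they cannot save the interior.

\begin{proposition}\label{prop:blowup}
Let a regular solution on $[0,U)$ satisfy
\[\beta(u_0,4r_0)-\beta(u_0,2r_0)\geq9000\,\Omega^2\]
for some $u_0<U$ and $r_0>0$. Then $U\leq u_0+r_0$.
\end{proposition}

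The equations are invariant under translation of $u$ and under a common scaling
of $u,r,m$. So we take $u_0=0$ and $r_0=1$. Fix
\[h(r)=1-\frac1r,\qquad s=\frac1{20\Omega},\qquad
 \sigma=\frac\Omega s=20\Omega^2,\qquad \Lambda=1000\Omega^2.\]
Let $F(m)=4\Lambda m/(4-m)$ for $0\leq m<4$, and $F(m)=+\infty$ for $m\geq4$.
Note that $F'\geq\Lambda$. We compare redshift with mass through
\[Z(u,r)=\int_1^rh\Big(\beta_r-\frac{\sigma m}{r'^2}\Big)dr'-F(m(u,r)),
 \qquad\Phi(u)=\max_{1\leq r\leq10}Z(u,r).\]
The function $e^Z$ is continuous and $Z(u,1)$ is finite. Hence $\Phi$ is finite
and continuous on $[0,U)$. Since $2m<r$, the hypothesis gives
\begin{equation}\label{Phi0}
 \Phi(0)\geq Z(0,4)\geq4500\Omega^2-\sigma\log2-F(2)>5.
\end{equation}

In the next two lemmas we fix $u$ with $\Phi(u)>0$. Let $R$ be a point where
the maximum is attained. We write $M,h_R,n_R$ for the values of $m,h,n$ there.

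\begin{lemma}[The maximum point]\label{lem:max}
We have $1<R<9$ and $M/R^2\geq1/20$. At $r=R$,
\begin{equation}\label{contact}
 h\beta_r=F'(M)m_r+\frac{\sigma hM}{R^2}.
\end{equation}
Moreover,
\begin{equation}\label{tails}
 \int_1^Rn\,m_r\,dr\leq\frac{h_Rn_R}{\Lambda},\qquad
 \int_1^Rn\,dr\leq\frac{6h_Rn_R}{\Lambda}.
\end{equation}
\end{lemma}
\begin{proof}
Since $Z(u,1)\leq0<Z(u,R)$, we have $R>1$ and $M<4$. Also, $\beta_r$ does not
vanish identically on $[1,R]$, so $M>0$ by \eqref{mr}.

At the maximum $\pa_rZ\geq0$, which is \eqref{contact} with $\geq$ in place of
equality. Together with \eqref{mr}, it gives
$h\beta_r>\frac12\Lambda Rf\beta_r$. Hence $\beta_r>0$ and
\begin{equation}\label{near}
 R-2M<\frac{2h_R}{\Lambda}.
\end{equation}
In particular $R<9$. So the maximum is interior and \eqref{contact} holds. We
also get $M/R^2\geq(1-2/\Lambda)/18\geq1/20$.

For $1\leq r\leq R$, the inequality $Z(u,r)\leq Z(u,R)$ implies
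\[h_R\big(\beta(u,R)-\beta(u,r)\big)\geq F(M)-F(m)\geq\Lambda(M-m).\]
Thus $n\leq n_Re^{-\Lambda(M-m)/h_R}$, which gives the first bound in
\eqref{tails}. By \eqref{near} and $2m<r$, we have
$M-m\geq\frac12(R-r)-h_R/\Lambda$. So
$n\leq e\,n_Re^{-\Lambda(R-r)/(2h_R)}$, and the second bound follows.
\end{proof}

\begin{lemma}[Growth at the maximum point]\label{lem:growth}
We have $\pa_uZ(u,R)\geq h_Rn_R/60$.
\end{lemma}
\begin{proof}
Multiplying \eqref{angular} by $h$, we get
\[\pa_u(h\beta_r)-\pa_r(hn\kappa)
 =n\Big[\frac{2hm}{r^3}-h'\kappa-8\pi h(W+p_T)\Big].\]
For $r\geq1$ we have $0\leq h,h'\leq1$, and \eqref{mr} gives
$h'\kappa\leq\frac12+m_r$. Next, \eqref{psd} gives
\[8\pi(W+p_T)\leq4\pi(2+\Omega)W+\pi\Omega sA+4\pi\sigma B.\]
By \eqref{constraints} and \eqref{mr}, the three terms are controlled by
\[4\pi W\leq m_r,\qquad \pi\Omega sA\leq\frac{\beta_r}{80},\qquad
 4\pi B=-\frac{m_u}{nr^2}+\pi f^2A\leq-\frac{m_u}{nr^2}+\frac{m_r}{2}.\]
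Since $3+\Omega+\sigma/2\leq14\Omega^2$, we arrive at
\[\pa_u\Big(h\beta_r-\frac{\sigma hm}{r^2}\Big)-\pa_r(hn\kappa)
 \geq-\frac n2-14\Omega^2n\,m_r-\frac{h\,n_r}{80}.\]
Integrate over $[1,R]$, and use $h(1)=0$, \eqref{tails} and
$\int_1^Rh\,n_r\,dr\leq h_Rn_R$. As $17\Omega^2/\Lambda+1/80<0.03$, we obtain
\begin{equation}\label{bulk}
 \pa_uZ(u,R)\geq n_R\Big(h\kappa-\frac{F'(M)m_u}{n}\Big)\Big|_{r=R}
 -0.03\,h_Rn_R.
\end{equation}

It remains to estimate the boundary term. All quantities are now evaluated at
$r=R$. Set
\[q=\frac{RF'(M)}{h}\geq\Lambda,\qquad c=1-\frac{qf}{2},\qquad
 z=\frac{\sigma M}{4\pi R^3}>0.\]
By \eqref{constraints} and \eqref{angular},
\[h\kappa-\frac{F'(M)m_u}{n}
 =\frac{hM}{R^2}+4\pi Rh\Big[\frac f2\,cA-W+qB\Big].\]
Relation \eqref{contact} reads $cA=qW+z$, so $0<c\leq1$. Apply \eqref{psd} to
the vector $X=cL-q\Lb$. It gives
\[q^2B\geq2cqW-c^2A=cqW-cz.\]
Therefore
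\[\frac f2\,cA-W+qB\geq\Big(\frac{qf}{2}-1+c\Big)W
 +\Big(\frac f2-\frac cq\Big)z\geq-\frac zq,\]
because the coefficient of $W$ vanishes. We conclude that
\[h\kappa-\frac{F'(M)m_u}{n}\geq\Big(1-\frac\sigma q\Big)\frac{hM}{R^2}
 \geq0.049\,h.\]
Inserting this into \eqref{bulk} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blowup}]
Suppose $\Phi(u)\geq1$. From the definition of $Z$ we have
$h_R\,\beta(u,R)\geq\Phi$, and hence
\[h_Rn_R\geq h_R\,e^{\Phi/h_R}\geq e^{\Phi}.\]
The last step holds because $h\mapsto he^{\Phi/h}$ decreases on $(0,1]$. By
Lemma \ref{lem:growth}, the lower right Dini derivative of $\Phi$ satisfies
\[D_+\Phi\geq\frac{e^\Phi}{60}\qquad\text{whenever }\Phi\geq1.\]
This is a Riccati inequality for $e^\Phi$. Together with \eqref{Phi0} and the
continuity of $\Phi$, it gives $0<e^{-\Phi(u)}\leq e^{-5}-u/60$ on $[0,U)$.
Hence $U\leq60e^{-5}<1$.
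\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose $\E(u_0)>\E_*$. Let $u_1$ maximize $\E$ on $[0,u_0]$. Then $u_1>0$, so
$\E'(u_1)\geq0$, and $x\geq x_\Omega$ on the tube at time $u_1$. For both types
of tube, this implies $R(u_1)\leq\ell$. Proposition \ref{prop:redshift} now
gives
\[\int_0^\ell r^2\beta_r(u_1,r)\,dr>12000\,\Omega^2\ell^2.\]
The left hand side is at most
\[\ell^2\sum_{i\geq0}4^{-i}
 \big(\beta(u_1,2^{-i}\ell)-\beta(u_1,2^{-i-1}\ell)\big).\]
Since $\sum4^{-i}=4/3$, one of these differences exceeds $9000\,\Omega^2$.
Proposition \ref{prop:blowup} with $r_0=2^{-i-2}\ell$ yields
$U\leq u_0+\ell/4$.

If $U=\infty$, it follows that $\E\leq\E_*$ at all times. Since
$\tau\geq u/2\to\infty$, we obtain \eqref{avg}. The sharpness of $x_\Omega$ is
shown in Section \ref{sec:static}.\qed

\subsection{Proof of Corollary \ref{cor:vlasov}}
We use two facts about the development.
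\begin{itemize}
\item The radius decreases strictly along ingoing rays. The outgoing rays on
which $r$ is unbounded form an initial interval, and $r$ has positive
derivative along them \cite[Propositions 1 and 2]{D}.
\item If some point to the future of the data lies outside the closure of the
past of $\mathcal I^+$, then $\mathcal I^+$ is complete \cite[Theorem 2]{D}.
The hypothesis of that theorem, that first singularities in the non-trapped
region emanate from the center, holds for Vlasov matter by
\cite[Theorem 1]{DR}.
\end{itemize}
Assume that (2) fails, so that the center exists for all proper times
$u\geq0$. If $r$ is bounded on the outgoing cone from some point of the center,
then later points of the center lie outside the closure of the past of
$\mathcal I^+$, and (1) holds. Otherwise, $(u,r)$ are coordinates on the union
of these cones, and $2m<r$ there. This is a regular solution with $U=\infty$
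and $\Omega=1$, and Theorem \ref{thm:main} gives (3).\qed

\section{Examples}\label{sec:examples}
We construct the examples in Schwarzschild coordinates,
\begin{equation}\label{schw}
 g=-N^2f\,dt^2+\frac{dr^2}{f}+r^2g_{S^2},\qquad N(t,0)=1.
\end{equation}
They will be static or periodic in $t$, with $N$ and $f$ bounded above and away
from zero. The outgoing rays $dr/dt=Nf$ from the center then foliate the
spacetime and reach infinity. Labeling them by their time of emission gives
the form \eqref{metric} with $U=\infty$.

We shall use the smooth step function $\chi$ which is $0$ for $z\leq0$, is $1$
for $z\geq1$, and equals $(1+e^{1/z-1/(1-z)})^{-1}$ in between. It satisfies
\begin{equation}\label{chi}
 \chi'\geq8\chi(1-\chi).
\end{equation}

\subsection{Mass as a coordinate}
Inside the body we take $m\in(0,M)$ as the radial coordinate. We prescribe the
radius $r(t,m)$, with $r_m>0$, and a function $P(t,m)\geq0$. Then we define $N$
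by
\begin{equation}\label{N}
 \pa_m\log N=\frac{1+w^2+\omega}{rf},\qquad
 w=\frac{r_t}{Nf},\qquad\omega=\frac{P\,r_m}{r}.
\end{equation}
This is a linear equation for $N^2$. In this section, the time derivatives in
\eqref{N} and \eqref{Q}, and in all the estimates, are taken at fixed $m$.

\begin{lemma}\label{lem:recipe}
The metric \eqref{schw} has $\rho=1/(4\pi r^2r_m)$, $j=w\rho$,
$p=(w^2+\omega)\rho$, and $p+2p_T=Q\rho$, where
\begin{equation}\label{Q}
 Q=P_m+(m+P)\frac{1+w^2+\omega}{r-2m}
 +\frac1N\,\pa_t\Big(\frac{r\,r_t}{Nf^2}\Big).
\end{equation}
If $w^2+\omega\leq1$ and $Q\leq\Omega$, and if either $\Omega=1$ or the metric
is static, then \eqref{energy} holds for every radial observer.
\end{lemma}
\begin{proof}
In the coordinates $(t,r)$ we have $d\tau=N\,dt$, and the radial Einstein
equations read
\[m_r=4\pi r^2\rho,\qquad m_t=-4\pi r^2Nfj,\qquad
 N_r/N=4\pi r(\rho+p)/f.\]
They give the formulas for $\rho$, $j$ and $p$. Identity \eqref{virial} is the
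formula for the exterior derivative of
$(m+4\pi r^3p)\,d\tau-4\pi r^3j\,dr/f$. In the coordinates $(t,r)$ it becomes
\[\pa_t\big(4\pi r^3j/f\big)+\pa_r\big(N(m+4\pi r^3p)\big)
 =4\pi r^2N(\rho+p+2p_T).\]
Let $v=Nfw$ and $\phi=rv/(Nf^2)$. Then $4\pi r^3j/f=m_r\phi$ and
$4\pi r^3Np=m_rv\phi+NP$. Also $m_t+vm_r=0$, so
$\pa_tm_r+\pa_r(vm_r)=0$. Dividing by $m_r$, we find
\[(\pa_t+v\pa_r)\phi+\pa_m\big(N(m+P)\big)=N(1+Q),\]
which is \eqref{Q}.

Since $\rho,p\geq0$ and $\rho p\geq j^2$, we have $p_s\geq0$ for all $s$. Also
$\rho_s-p_s=\rho-p\geq0$. Finally,
$\Omega\rho_s-p_s-2p_T=(\Omega-1)\rho_s+2W-2p_T$. For $\Omega=1$ this does not
depend on $s$. For $j=0$ it is smallest at $s=f$.
\end{proof}

\subsection{Static shells}\label{sec:static}
As in \cite{A2,KS}, the bound is approached by thin shells. Fix
$0<\Omega'<\Omega$, let $2M=x_{\Omega'}$, and set
\[m(r)=M\chi\Big(\frac{r-1}{\epsilon}\Big),\qquad
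 P(m)=(1+\Omega')H(1,m)-m.\]
The function $P$ is smooth on $[0,M]$, positive inside, and zero at both ends.
So $P\leq Cm(M-m)$, and \eqref{chi} gives $\omega=O(\epsilon)$. By \eqref{H},
\[P'+\frac{m+P}{1-2m}=\Omega'.\]
Hence $Q=\Omega'+O(\epsilon)$, and Lemma \ref{lem:recipe} applies for small
$\epsilon$. The function $N$ solves $N_r/N=(m_r+P/r)/(rf)$, so the metric is
smooth. It is flat for $r\leq1$ and vacuum for $r\geq1+\epsilon$.

The compactness at $r=1+\epsilon$ is $x_{\Omega'}/(1+\epsilon)$, which can be
made arbitrarily close to $x_\Omega$. This proves the sharpness in Theorem
\ref{thm:main}. After a rescaling, it also proves the subcritical part of
Theorem \ref{thm:cavity}.

\subsection{A pulsating body}
We now prove Theorem \ref{thm:pulse}. The body is a thin, nearly critical
shell around a core of small mass $\delta$. We will see that the core lowers
the mean compactness by $o(\delta)$ only, while its oscillation moves the shell
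by an amount of order $\delta$.

Fix a smooth function $\theta\geq0$, $\theta\not\equiv0$, supported in
$(\frac12,1)$, with small $C^1$ norm. Fix also a smooth cutoff
$0\leq\zeta\leq1$ which equals $1$ on $[0,2]$ and vanishes on $[3,\infty)$. The
constants in $O(\cdot)$ may depend on $\theta$ and $\zeta$, but not on the
small parameter $\delta>0$. Put
\[c=\frac16\int\theta,\qquad R(t)=1+c\delta\cos t,\qquad
 M=\frac49-\delta^{5/4}.\]
We call $\{m\leq2\delta\}$ the \emph{core} and $\{2\delta\leq m<M\}$ the
\emph{shell}.

\smallskip\noindent\emph{The radius.} Let
\[\mu(z)=(1-\chi)\delta z^3+\chi M,\qquad
 \chi=\chi\Big(\frac{z-1}{\delta^2}\Big).\]
It maps $[0,1+\delta^2]$ increasingly onto $[0,M]$. Denote its inverse by
$z(m)$, and define
\begin{equation}\label{radius}
 r(t,m)^2=R(t)^2z(m)^2-2\theta(m/\delta)\cos t.
\end{equation}
For $m\leq\delta$ we have $z=(m/\delta)^{1/3}$. Since $\theta$ is small,
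$mr_m/r$ is as close to $1/3$ as we like there. For $m\geq\delta$ we have
$r_m/r=1/(z\mu')$, where
\[\mu'\geq3\delta(1-\chi)+8\delta^{-2}\chi\,(M-\mu)\]
by \eqref{chi}. In the core $\chi=O(\delta)$, and in the shell
$\chi M\geq\mu/3$. Therefore
\begin{equation}\label{rm}
 \frac{r_m}{r}\leq\frac1{2.9\,\delta}\quad(\delta\leq m\leq2\delta),\qquad
 \frac{r_m}{r}\leq\frac{C\delta^2}{m(M-m)}\quad\text{in the shell}.
\end{equation}

\smallskip\noindent\emph{The pressure.} Define
\begin{align*}
 P&=2H(R,m)-m-\sqrt{R-2m}\int_0^m\frac{K(t,m')}{\sqrt{R-2m'}}\,dm',\\
 K&=\theta(m/\delta)\cos t+\frac{\ddot R}{1-2m}
   +\delta^{1/2}\zeta(m/\delta)+\lambda(t),
\end{align*}
where $\lambda(t)$ is determined by $P(t,M)=0$. By \eqref{H},
\begin{equation}\label{Pode}
 P_m+\frac{m+P}{R-2m}=1-K.
\end{equation}

To find $\lambda$, expand around $(R,M)=(1,\frac49)$, where $y=\frac13$. There
$2H-m=0$, $2\pa_1H=\frac43$ and $2\pa_2H-1=-3$. Moreover,
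\[\int_0^{4/9}(1-2m)^{-3/2}dm=2,\qquad\int_0^{4/9}(1-2m)^{-1/2}dm=\frac23.\]
So the condition $P(t,M)=0$ reads
\[\frac43c\delta\cos t+3\delta^{5/4}-\frac13(6c\delta-2c\delta)\cos t
 -\Big(\frac29+O(\delta)\Big)\lambda=O(\delta^{3/2}).\]
The terms of order $\delta$ cancel, which is the reason for the choice of $c$.
We get
\begin{equation}\label{lambda}
 \lambda=\frac{27}{2}\delta^{5/4}+O(\delta^{3/2}).
\end{equation}
Differentiating the defining relation in $t$ gives $\dot\lambda=O(\delta)$,
and then $P_t=O(\delta)$.

Let $P_0(m)=2H(1,m)-m$. It is positive on $(0,\frac49)$, and vanishes at the
two ends with slopes $1$ and $-3$. We have $P=P_0+O(\delta)$ and
\[P_m=P_0'-\theta(m/\delta)\cos t+O(\delta^{1/2}).\]
Since $P$ vanishes at $0$ and $M$, it follows that $0<P\leq Cm(M-m)$ on
$(0,M)$. In the core, $P\leq1.1\,m$ and $P_t=O(m)$. Combining this with
\eqref{rm}, we obtain
\begin{equation}\label{omega}
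 0\leq\omega\leq0.8\ \text{ in the core},\qquad
 \omega=O(\delta^2)\ \text{ in the shell}.
\end{equation}

\smallskip\noindent\emph{The lapse.} Equation \eqref{N} is
\[\pa_m(N^2)=\frac{2(1+\omega)}{rf}N^2+\frac{2r_t^2}{rf^3},\qquad N(t,0)=1.\]
In the core, $m/r=O(\delta)$ and $\int dm/r=O(\delta)$, while $r_t/r$,
$r_{tt}/r$ and $\omega_t$ are $O(1)$. In the shell, $r=R+O(\delta^2)$ and
$r_t,r_{tt}=O(\delta)$. There $r_m/r=z_m/z$ does not depend on $t$, so
$\int|\omega_t|\,dm\leq\sup|P_t|\log(1+\delta^2)$. Solving the linear equation,
and differentiating the solution in $t$, we find
\begin{equation}\label{Nest}
 N=(1-2m)^{-1/2}+O(\delta),\qquad N_t=O(\delta)
\end{equation}
throughout the body. From $r\,r_t=R\dot Rz^2+\theta(m/\delta)\sin t$, we get
$w^2\leq0.1$ in the core and $w=O(\delta)$ in the shell. Hence
$w^2+\omega\leq0.9$.

\smallskip\noindent\emph{The energy condition.} By \eqref{Q} and \eqref{Pode},
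\[Q=1-K+(m+P)\Big[\frac{1+w^2+\omega}{r-2m}-\frac1{R-2m}\Big]
 +\frac1N\,\pa_t\Big(\frac{r\,r_t}{Nf^2}\Big).\]
In the core, the term with the bracket is $O(m/r)=O(\delta)$, and the last term
is $\theta(m/\delta)\cos t+O(\delta)$ by \eqref{Nest}. So
\[Q=1-\delta^{1/2}+O(\delta)<1.\]
In the shell, the bracket is $O(\delta^2)$ by \eqref{omega}. The last term is
$\ddot R/(1-2m)+O(\delta^2)$, because $N^2f^2=1-2m+O(\delta)$. So by
\eqref{lambda},
\[Q=1-\delta^{1/2}\zeta(m/\delta)-\lambda+O(\delta^2)<1.\]
Lemma \ref{lem:recipe} now gives \eqref{energy} with $\Omega=1$. Since
$Q=1-o(1)$ and $p\leq0.9\rho$, we also have $p_T\geq0$.

\smallskip\noindent\emph{Regularity and compactness.} Near the center and near
the surface, $m=\mu(r/R(t))$ and $r_t=\dot Rr/R$. We extend $m$ by $M$ and $P$
by $0$ to the exterior. In the variables $(t,r)$, the equation for the lapse is
\[\pa_r(N^2)=\frac{2(m_r+P/r)}{rf}N^2+\frac{2m_rr_t^2}{rf^3}.\]
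Its coefficients are smooth for $r\geq0$ and vanish outside the body. So $m$
and $N$ are smooth and $2\pi$-periodic in $t$, and the exterior is vacuum. The
density is bounded, and it dominates the other components of $T$. We have
constructed a regular solution with $U=\infty$.

At $t=\pi$, the compactness of the surface is
\[\frac{2M}{(1-c\delta)(1+\delta^2)}=\frac89(1+c\delta)+O(\delta^{5/4}),\]
which exceeds $8/9$ for small $\delta$. This proves Theorem
\ref{thm:pulse}.\qed

\begin{remark}
The metric is even about $t=\pi$. So Buchdahl's limit is exceeded at a moment
of time symmetry, by a body which collapses neither to the future nor to the
past.
\end{remark}

\section{Further discussion}\label{sec:discussion}
Without staticity, Buchdahl's inequality fails pointwise and holds on time
average with the same constant. The reason is visible in \eqref{mono}. Time
dependence enters only through the exact derivative $\pa_ua$, which can carry a
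body past the limit for a while. By Proposition \ref{prop:blowup}, its integral
over the body cannot grow indefinitely in a global solution.

Our results do not decide between the first two alternatives in Corollary
\ref{cor:vlasov}. That is a question of cosmic censorship. They also do not
cover fluid solutions with shocks, or the critical case $2M/R=x_\Omega$ in a
cavity.

The examples of Section \ref{sec:examples} satisfy the energy conditions, but
we have not derived them from a matter equation. It would be interesting to
know whether Theorem \ref{thm:pulse} holds for the Einstein--Vlasov system.
Charged matter is another natural case. The electric field has negative radial
pressure, so the right hand side of \eqref{mono} no longer has an evident sign.

\end{document}
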